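\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\low}{\underline{\varphi}}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title[Global radial stability of spherical shells]{Nonlocal interactions by power-law potentials: global radial stability of spherical shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study radial solutions of the nonlocal interaction equation with potential $|x|^a/a-|x|^b/b$ in dimension $N\ge2$. Balagu\'e, Carrillo, Laurent and Raoul found the threshold above which the stationary spherical shell attracts radial solutions supported close to it. We determine exactly when it attracts all radial solutions with no atom at the origin. For $a\ge2$ this happens if and only if $b\le 2$ and $(a+N-3)(b+N-3)\ge N-1$. For $a<2$ the threshold is a different explicit curve, strictly above the local one. In the interior of the region with $a>2$, the convergence is exponential with constants independent of the initial datum. On the critical curve with $a>2$, where the linearization degenerates, we obtain the exact algebraic rate.
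\end{abstract}

\section{Introduction}\label{sec:1}

A population whose members repel at short distances and attract at long distances tends to settle into a definite shape. This mechanism underlies many models of swarming and self-assembly, and rings and spheres are among the shapes it produces most often \cite{ME,KSUB}. The basic continuum model is
\begin{equation}\label{pde}
\partial_t\mu+\operatorname{div}(\mu v)=0,\qquad v=-\nabla W*\mu,
\end{equation}
where $\mu_t$ is a probability measure on $\R^N$. Throughout the paper $N\ge2$ and
\begin{equation}\label{power}
W(x)=\frac{|x|^a}{a}-\frac{|x|^b}{b},\qquad 3-N<b<a,
\end{equation}
with $|x|^0/0$ read as $\log|x|$. We write $\delta_s$ for the spherical shell of radius $s$, that is, the uniform probability measure on $\{|x|=s\}$, and $d_\alpha$, $1\le\alpha\le\infty$, for the Wasserstein distances. Exactly one radius $R>0$ makes $\delta_R$ stationary.

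The radial stability of $\delta_R$ was studied by Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR}. Their threshold can be written as $(a+N-3)(b+N-3)=N-1$. Above it, radial solutions supported in a thin enough annulus around the shell converge to it exponentially. Below it, and also when $2-N<b\le3-N$, no radial $L^p$ solution converges to the shell; this is why we assume $b>3-N$. The stability results of \cite{BCLR} are perturbative, and they exclude the threshold itself.

Most later progress has been variational. Davies, Lim and McCann \cite{DLM} proved that $\delta_R$ minimizes the interaction energy, and is Lyapunov stable, when $b=2<a<4$. Carrillo and Shu \cite{CS} treated minimality for $(a,b)=(2,4-N)$. Frank and Matzke \cite{FM} proved minimality for all $2\le a\le4$ and $b\le2$ on or above the threshold. Minimality does not give convergence of large solutions, because it does not exclude other steady states. The radial steady states have been classified on two segments of the parameter plane: $b=2<a<4$ in \cite{DLM}, and $4-N\le b<2=a$ by Dong \cite{Dong}, who studied them as self-similar profiles. Solutions made of finitely many shells were analysed in \cite{BBCV}. To our knowledge, the exponents for which general radial solutions converge to the shell had not been determined.

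We determine them here. The answer consists of three conditions:
\begin{enumerate}
\item[{\bf (G1)}] Small clusters expand: $b\le2$,
\item[{\bf (G2)}] The shell does not fatten: $(a+N-3)(b+N-3)\ge N-1$,
\item[{\bf (G3)}] The centre does not trap mass: $\Phi(a)\ge\Phi(b)$,
\end{enumerate}
where
\begin{equation}\label{Phi}
\Phi(\gamma)=\frac{\Gamma(\frac N2+1)\,\Gamma(\gamma+N-2)}{\Gamma(\frac{\gamma+N}2)\,\Gamma(\frac\gamma2+N-1)}.
\end{equation}
Our main result, Theorem \ref{thm:main}, states that \emph{all radial solutions with no atom at the origin converge to $\delta_R$ if and only if {\bf (G1)}--{\bf (G3)} hold.} We assume no closeness to the shell, no regularity, no compactness of the support and no finiteness of the energy. The only moment condition is the one needed to define the velocity. For $a\ge2$, {\bf (G3)} follows from the other two conditions. The theorem therefore covers the whole region of \cite{FM} and its continuation to all $a>4$. For $a<2$, {\bf (G3)} is the deciding condition. A comparable competition between a condition on the sphere and a condition at its centre was found in \cite{CMSVW} for minimizers of Riesz energies in an external field.

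The paper is organized as follows. Section \ref{sec:2} derives a Riccati equation for the logarithmic derivative of the field of a shell, which is our main tool, and gives a priori bounds on solutions. Section \ref{sec:3} shows that the three conditions are necessary. As a by-product it corrects one assertion of \cite{BCLR} in a range of exponents with $a<2$. Section \ref{sec:4} is the core of the paper. There we prove that, under {\bf (G1)}--{\bf (G3)}, attraction and repulsion cannot balance at both the inner and the outer edge of a radial measure unless these edges coincide. Section \ref{sec:5} deduces the main theorem. Section \ref{sec:6} gives rates. For $a>2$ and strict inequalities in {\bf (G1)} and {\bf (G2)}, all solutions obey one and the same exponential bound. For $a>2$ and equality in {\bf (G2)}, solutions supported in an annulus converge exactly like $t^{-(a+N-3)/(N-1)}$, unless they are single shells. Existence of solutions is proved in the Appendix.

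\section{Preliminary results}\label{sec:2}

We use the notation
\[
n=N-1,\qquad A=a+N-3,\qquad B=b+N-3 .
\]
Thus $0<B<A$, {\bf (G1)} reads $B\le n$, and {\bf (G2)} reads $AB\ge n$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{The field of a spherical shell}

For $\gamma>3-N$ and $(r,s)\in[0,\infty)^2\setminus\{(0,0)\}$ put
\begin{equation}\label{g}
g_\gamma(r,s)=\frac{\gamma+N-2}{|\mathbb S^{N-1}|}\int_{|x|<1}|rx-se_1|^{\gamma-2}\,dx .
\end{equation}
By the divergence theorem, $-\nabla W*\delta_s(x)=\omega(|x|,s)\,x/|x|$, where
\[
\omega(r,s)=rH(r,s),\qquad H=g_b-g_a .
\]
The function $g_\gamma$ is continuous, positive and homogeneous of degree $\gamma-2$. Hence
\begin{equation}\label{gM}
cM^{\gamma-2}\le g_\gamma(r,s)\le CM^{\gamma-2},\qquad M:=\max(r,s).
\end{equation}
Also $g_\gamma(r,0)=r^{\gamma-2}$, $g_\gamma(0,s)=\frac{\gamma+N-2}Ns^{\gamma-2}$ and $g_2\equiv1$.

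Let $F={}_2F_1$ be the hypergeometric function. The mean of $|re_1-y|^\gamma$ over $|y|=1$ equals $F(-\frac\gamma2,\frac{2-\gamma-N}2;\frac N2;r^2)$ for $r<1$ and $r^\gamma F(-\frac\gamma2,\frac{2-\gamma-N}2;\frac N2;r^{-2})$ for $r>1$; see \cite[Section 3]{FM}. Applying $(\gamma r)^{-1}\partial_r$ and writing $k=\gamma+N-3>0$, we get
\begin{equation}\label{hyp}
g_\gamma(r,1)=
\begin{cases}
\frac{k+1}N\,F\big(\frac{n-k}2,\frac{1-k}2;\frac N2+1;r^2\big),& r<1,\\[1mm]
r^{k-n}\,F\big(\frac{n-k}2,-\frac{1+k}2;\frac N2;r^{-2}\big),& r>1 .
\end{cases}
\end{equation}
The case $\gamma=0$ follows by continuity. In both series the third parameter exceeds the sum of the first two by $1+k>1$, so both are $C^1$ up to $r=1$. Gauss's summation formula gives $g_\gamma(1,1)/g_\gamma(0,1)=\Phi(\gamma)$. It also shows that both one-sided logarithmic derivatives at $r=1$ equal
\begin{equation}\label{kappa}
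\kappa_\gamma:=\frac{(k-1)(k-n)}{2k}=\frac12\Big(k+\frac nk-N\Big).
\end{equation}
Thus $\omega\in C^1((0,\infty)^2)$, as was shown in \cite{BCLR}, and
\[
p_\gamma(w):=\frac{d}{dw}\log g_\gamma(e^w,1)
\]
is continuous on $\R$ and smooth for $w\ne0$. It satisfies $p_\gamma'(\pm\infty)=0$ and
\begin{equation}\label{pvalues}
p_\gamma(-\infty)=0,\qquad p_\gamma(0)=\kappa_\gamma,\qquad p_\gamma(+\infty)=\gamma-2,\qquad \int_{-\infty}^0p_\gamma=\log\Phi(\gamma).
\end{equation}

The radius $R$ is determined by $g_a(R,R)=g_b(R,R)=:g_*$. By homogeneity,
\begin{gather}
\lambda_1:=-\partial_1\omega(R,R)=g_*(\kappa_a-\kappa_b)=g_*\frac{(a-b)(AB-n)}{2AB},\label{lambda1}\\
\lambda_2:=-(\partial_1\omega+\partial_2\omega)(R,R)=g_*(a-b)>0,\qquad
H(0,R)=g_*\Big(\frac1{\Phi(b)}-\frac1{\Phi(a)}\Big).\label{lambda2}
\end{gather}
So {\bf (G2)} means $\partial_1\omega(R,R)\le0$, and {\bf (G3)} means $\partial_1\omega(0,R)=H(0,R)\ge0$.

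\subsection{A Riccati equation}

Write $z=e^{2w}$ and $m(w)=z/(1-z)$. Note that $m>0$ for $w<0$ and $m<0$ for $w>0$. The two branches in \eqref{hyp} solve the same hypergeometric equation. For $g(w)=g_\gamma(e^w,1)$ it reads
\[
\partial_w(\partial_w+N)g=z\,(\partial_w+n-k)(\partial_w+1-k)g .
\]
Dividing by $g$ we obtain
\begin{equation}\label{ric}
p_\gamma'+p_\gamma(p_\gamma+N)=2k\,m\,(\kappa_\gamma-p_\gamma),\qquad w\neq0 .
\end{equation}

\begin{lemma}[Shape of $p_\gamma$]\label{lem:shape}
Let $k=\gamma+N-3>0$.
\begin{enumerate}
\item[(i)] If $\kappa_\gamma\ne0$, then $p_\gamma$ and $p_\gamma'$ have the strict sign of $\kappa_\gamma$ on $(-\infty,0)$. If moreover $k>1$, the same holds on $(0,\infty)$. If $\kappa_\gamma=0$, then $p_\gamma=0$ on $(-\infty,0]$.
\item[(ii)] If $k\le1$ and $k<n$, then $p_\gamma'<0$ on $(0,\infty)$ and
\begin{equation}\label{chord}
p_\gamma(w)\le k-n+(\kappa_\gamma+n-k)e^{-2w}\qquad\text{for }w\ge0 .
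\end{equation}
\item[(iii)] For $|w|\le1$ we have $|p_\gamma(w)-\kappa_\gamma|\le C|w|$ if $k>1$, and $c|w|^k\le\kappa_\gamma-p_\gamma(w)\le C|w|^k$ if $k<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $\gamma$ and put $P=p(p+N)$. By \eqref{g}, $r^Ng(r,1)$ is a positive multiple of $\int_{|x|<r}|x-e_1|^{\gamma-2}dx$. Hence $p+N>0$, and $P$ has the sign of $p$.

(i) Let $I_1=g\,z^{N/2}|1-z|^{-k}$ and $I_2=g^2z^{N/2-1}|1-z|^{1-k}$. Equation \eqref{ric} gives the first identity below. Dividing \eqref{ric} by $m$, differentiating, and using $m'/m=2/(1-z)$ gives the second:
\[
(pI_1)'=2k\kappa\,mI_1,\qquad (p'I_2)'=\frac{2PI_2}{1-z}.
\]
Both $pI_1$ and $p'I_2$ vanish at $-\infty$. Integrating from there gives the sign of $p$, and then of $p'$, on $(-\infty,0)$. At $+\infty$ we have $I_1\sim z^{(1-k)/2}$ and $I_2\sim z^{(1-n)/2}$, so both products vanish there when $k>1$. Since $m$ and $1-z$ are negative for $w>0$, integrating from $+\infty$ gives the same signs on $(0,\infty)$.

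(ii) Let $x=e^{-2w}$. Since $\frac{n-k}2>0$ and $-1\le-\frac{1+k}2<0$, the second series in \eqref{hyp} has the form $f(x)=1-\sum_{j\ge1}c_jx^j$ with $c_j\ge0$ and $c_1>0$. Moreover $f(1)=g_\gamma(1,1)>0$. Therefore
\begin{equation}\label{series}
p(w)-(k-n)=\frac{2}{f(x)}\sum_{j\ge1}jc_jx^j
\end{equation}
is a nonzero power series in $x$ with nonnegative coefficients and no constant term. It is convex on $[0,1]$, has positive derivative, and equals $\kappa+n-k$ at $x=1$. Both claims follow.

(iii) Equation \eqref{ric} can be written as
\[
\big((\kappa-p)|1-z|^{-k}\big)'=P\,|1-z|^{-k}.
\]
Integrating from $w=\pm1$ gives the upper bounds. Now let $k<1$, so that $\kappa>0$. For $w<0$ we have $P>0$, and integrating from $-\infty$ gives $\kappa-p\ge\kappa(1-z)^k$. For $0<w\le1$ we use \eqref{series}, the inequality $f(x)\ge f(1)$, and the bound $c_j\ge cj^{-2-k}$ given by Stirling's formula:
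\[
\kappa-p(w)\ge\frac2{f(1)}\sum_{j\ge1}jc_j(1-e^{-2jw})\ge c\sum_{j\ge1/w}j^{-1-k}\ge cw^k.\qedhere
\]
\end{proof}

\subsection{Radial solutions}

We call a radial probability measure $\mu$ \emph{admissible} if $\mu(\{0\})=0$ and $\int|x|^{(a-2)_+}d\mu<\infty$. The second condition is empty when $a\le2$. We denote by $\hat\mu$ the image of $\mu$ under $x\mapsto|x|$. The radial velocity is $\hat v(r)=\int\omega(r,s)\,d\hat\mu(s)$, which is continuous on $(0,\infty)$ by \eqref{gM}. We say that $\mu$ is a \emph{steady state} if $\hat v=0$ holds $\hat\mu$-almost everywhere. As in \cite[Section 4]{BCLR}, we describe solutions through the inverse distribution function of $\hat\mu_t$.

\begin{definition}[Radial solution]\label{def:sol}
A radial solution of \eqref{pde} on a time interval $J$ is a family of admissible measures $\mu_t$ such that $\hat\mu_t$ is the image of Lebesgue measure under $\varphi(t,\cdot)$, where $\varphi:J\times(0,1)\to(0,\infty)$ is nondecreasing in $\xi$, is $C^1$ in $t$, and satisfies
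\begin{equation}\label{ode}
\partial_t\varphi(t,\xi)=\hat v(t,\varphi(t,\xi))=\int_0^1\omega(\varphi(t,\xi),\varphi(t,\zeta))\,d\zeta .
\end{equation}
Unless stated otherwise, $J=[0,\infty)$ and $\varphi_0=\varphi(0,\cdot)$.
\end{definition}

This class contains the classical radial solutions of \cite{BCLR}. Every admissible measure is the initial datum of a radial solution (Lemma \ref{lem:exist}). Radial projection is an optimal transport onto $\delta_R$, so
\[
d_\alpha(\mu_t,\delta_R)=\|\varphi(t,\cdot)-R\|_{L^\alpha(0,1)}.
\]
Part (i) of the next lemma is a version of the confinement estimates in \cite{BCLR,BCY}.

\begin{lemma}[A priori bounds]\label{lem:bounds}
There is $\rho=\rho(N,a,b)\ge1$ such that every radial solution has the following properties.
\begin{enumerate}
\item[(i)] $\varphi(t,\xi)\le\max(\varphi_0(\xi),\rho)$, and for each $\xi$ we have $\varphi(t,\xi)\le\rho$ for all large $t$. If $a>2$, then $\varphi(t,\xi)\le\max(\rho,Ct^{-1/(a-2)})$ with $C=C(N,a,b)$.
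\item[(ii)] $\varphi(t,\xi)\ge e^{-\Lambda t}\min(\varphi_0(\xi),1)$, where $\Lambda$ depends only on $N,a,b$ and an upper bound for $\int\varphi_0^{(a-2)_+}$.
\item[(iii)] If $b\le2$, there is a function $\low>0$ with $\varphi(t,\xi)\ge\low(\xi)$ for all $t\ge1$. If $b<2$, one can take $\low(\xi)=c\,\xi^{1/(2-b)}$ with $c=c(N,a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{gM} and $b<a$, there is $\rho\ge1$ such that
\begin{equation}\label{Hbounds}
H\le-cM^{a-2}\ \text{ if }M\ge\rho,\qquad H\ge\tfrac12g_b-C\big(1+M^{(a-2)_+}\big)\ \text{ for all }M>0 .
\end{equation}
Fix $\xi$ and write $r(t)=\varphi(t,\xi)$. In the integral \eqref{ode} we have $M\ge r$, with equality for $\zeta\le\xi$.

If $r\ge\rho$, it follows that $r'\le-c\xi r^{a-1}$, and that $r'\le-cr^{a-1}$ when $a>2$. This gives (i). If $r\le1$, then \eqref{Hbounds} and (i) give
\begin{equation}\label{lower}
r'/r\ge c\,\xi r^{b-2}-\Lambda ,
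\end{equation}
which implies (ii).

Let $b<2$. By (i), for $t\ge\frac12$ inequality \eqref{lower} holds with $\Lambda=\Lambda(N,a,b)$. Then $y=r^{2-b}$ satisfies $y'\ge(2-b)(c\xi-\Lambda y)$ whenever $y\le1$. Hence $y$ is at least a fixed multiple of $\xi$ for $t\ge1$.

Let $b=2$. Then $\hat v(t,r)/r=1-\int g_a(r,s)\,d\hat\mu_t(s)$ is decreasing in $r$, because $p_a>0$ by Lemma \ref{lem:shape}. So $\varphi(t,\zeta)/\varphi(t,\xi)$ is nonincreasing in $t$ for $\zeta>\xi$, and
\[
\frac{r'}r\ge1-Cr^{a-2}\int_0^1\max\Big(1,\frac{\varphi_0(\zeta)}{\varphi_0(\xi)}\Big)^{a-2}d\zeta .
\]
The right side is positive for small $r$, so $\inf_tr(t)>0$.
\end{proof}

\section{The obstructions to global convergence}\label{sec:3}

When one of the three conditions fails, some mass can remain inside the shell forever.

\begin{theorem}[Necessity of the three conditions]\label{thm:nec}\
\begin{enumerate}
\item[(i)] If {\bf (G1)} fails, there is a smooth radial probability density, compactly supported in $\R^N\setminus\{0\}$, whose solution does not converge weakly to $\delta_R$.
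\item[(ii)] Suppose that {\bf (G1)} holds and that {\bf (G2)} or {\bf (G3)} fails. If $\mu_0$ has a bounded, compactly supported radial density and $0\in\supp\mu_0$, then no radial solution starting from $\mu_0$ converges weakly to $\delta_R$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:correction}
Condition {\bf (G3)} can fail while {\bf (G2)} holds strictly. For $N=3$ we have $\Phi(\gamma)=3\cdot2^\gamma/((\gamma+1)(\gamma+2))$. If $a=\frac32$ and $b=\frac75$, then $AB=2.1>2$, but $\Phi(a)/\Phi(b)=2^{1/10}\cdot\frac{816}{875}<1$. The data in {\rm (ii)} can be smooth and arbitrarily close to $\delta_R$ in $d_\alpha$, for any $\alpha<\infty$. So for such exponents the shell is not locally asymptotically stable in $d_\alpha$, contrary to the last assertion of \cite[Theorem 9]{BCLR}. That assertion is deduced from \cite[Theorem 6]{BCLR}, whose hypothesis $\partial_1\omega(0,R)>0$ fails here. The stability under $d_\infty$-small perturbations \cite[Theorem 5]{BCLR} is not affected.
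\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
(i) For $b>2$, the function $H$ is continuous on $[0,\infty)^2$, with
\[
H(0,0)=0,\qquad H(0,1)=\frac{b-a}N<0,\qquad H(r,0)=r^{b-2}-r^{a-2}.
\]
Choose $\eta\in(0,1)$ such that $H(0,s)<0$ for $s\in I:=[1-\eta,1+\eta]$. Then choose $\theta\in(0,1)$ so small that, for all $s\in I$, the quantity $(1-\theta)H(r,0)+\theta H(r,s)$ is positive at $r=1-\eta$ and negative at $r=1+\eta$. It is also negative at $r=0$. By continuity there is $\varepsilon\in(0,1-\eta)$ such that every $\hat\mu$ with mass $1-\theta$ in $(0,\varepsilon]$ and mass $\theta$ in $I$ satisfies
\[
\hat v(\varepsilon)<0,\qquad \hat v(1-\eta)>0,\qquad \hat v(1+\eta)<0 .
\]
Take a smooth datum of this kind, supported in the interiors of the two intervals. These signs prevent the endpoints of its two parts from reaching $\varepsilon$ or $1\pm\eta$ for a first time. The two disjoint intervals therefore keep their masses for all times.

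(ii) We adapt the barrier argument of \cite[Theorem 3]{BCLR}. By \eqref{lambda1} or \eqref{lambda2}, there is $r_*\in(0,R)$ with $H(r_*,R)<0$. The density is bounded and $-N<b-2\le 0$, so $\int\varphi_0^{b-2}<\infty$. By \eqref{gM} and Lemma \ref{lem:bounds}(ii),
\[
\partial_t\log\varphi(t,\xi)\le C\int_0^1\varphi(t,\zeta)^{b-2}d\zeta\le Ce^{(2-b)\Lambda t}.
\]
Since $\varphi_0(0+)=0$, we get $\varphi(t,0+)=0$ for every $t$.

Suppose that $\mu_t\to\delta_R$ weakly. The supports are uniformly bounded, so there is $T$ with $\hat v(t,r_*)<0$ for $t\ge T$. Choose $\xi>0$ with $\varphi(T,\xi)<r_*$. Then $\varphi(t,\xi)<r_*$ for all $t\ge T$, so $\mu_t(\{|x|\le r_*\})\ge\xi$. This is a contradiction.
\end{proof}

\section{Uniqueness of the radial steady state}\label{sec:4}

\begin{theorem}[The shell is the only steady state]\label{thm:unique}
Assume {\bf (G1)}--{\bf (G3)}. Then $\delta_R$ is the only admissible steady state. If $\Phi(a)>\Phi(b)$, then moreover
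\begin{equation}\label{sign}
H(r,R)>0\ \text{ for }0\le r<R,\qquad H(r,R)<0\ \text{ for }r>R .
\end{equation}
\end{theorem}

We shall compare the factors by which attraction and repulsion grow between the inner and the outer edge of the support. When $4-N\le b\le2\le a$ it is enough to know that $p_a\ge0\ge p_b$. This is the kind of monotonicity used in \cite{Dong} and \cite{DLM}. In the two remaining regimes $\kappa_a$ and $\kappa_b$ have the same sign, and we need one lemma for each.

In the first regime $p_b$ has a cusp at its maximum $w=0$. The lemma says that the left half of $p_a$ dominates both sides of this cusp taken together.

\begin{lemma}[Comparison for $b<4-N$]\label{lem:rearr}
Let $B<1$ and $AB\ge n$. For every interval $J\subset\R$ of length $h\in(0,\infty]$,
\[
\int_Jp_b<\int_{-h}^0p_a .
\]
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_b>0$. By Lemma \ref{lem:shape}, $p_b$ increases from $0$ to $\kappa$ on $(-\infty,0)$ and decreases from $\kappa$ to $B-n<0$ on $(0,\infty)$, with nonvanishing derivative. For $\ell\in(0,\kappa)$ define $\tau,\sigma>0$ by $p_b(-\tau)=p_b(\sigma)=\ell$. The map $\ell\mapsto u=\tau+\sigma$ is a decreasing diffeomorphism from $(0,\kappa)$ onto $(0,\infty)$. Its inverse $p^*(u)$ is the decreasing rearrangement of the positive part of $p_b$, so $\int_Jp_b\le\int_0^hp^*$. It suffices to prove that $p^*(u)<p_a(-u)$ for all $u>0$.

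\emph{Step 1: A differential inequality for $p^*$.} Put
\[
x=e^{-2\sigma},\qquad P=\ell(\ell+N),\qquad U=\frac{2B(\kappa-\ell)}{e^{2\tau}-1},\qquad V=\frac{2B(\kappa-\ell)}{1-x}.
\]
By \eqref{ric}, $p_b'(-\tau)=U-P$ and $p_b'(\sigma)=-(V+P)$. Hence $-du/d\ell=(U-P)^{-1}+(V+P)^{-1}$, and
\[
-(p^*)'(u)+P=\frac{UV+2PU-P^2}{U+V}<\frac{UV}{U+V}\Big(1+\frac{2P}V\Big).
\]
Since $U^{-1}+V^{-1}=x(e^{2u}-1)/(2B(\kappa-\ell))$, this says that
\begin{equation}\label{pstar}
-(p^*)'(u)+P<\frac{2(\kappa-\ell)}{e^{2u}-1}\,\Theta,\qquad \Theta:=\frac1x\Big(B+\frac{P(1-x)}{\kappa-\ell}\Big).
\end{equation}

\emph{Step 2: The bound $\Theta\le n/B$.} Let $D=\kappa+n-B=\frac{(n-B)(1+B)}{2B}$. Inequality \eqref{chord} at $w=\sigma$ gives both $\kappa-\ell\ge D(1-x)$ and $x\ge(\ell+n-B)/D$. Thus
\[
\Theta\le\frac{BD+\ell(\ell+N)}{\ell+n-B}.
\]
The numerator is convex in $\ell$, and the denominator is affine and positive. It is therefore enough to bound the quotient by $n/B$ at $\ell=0$ and at $\ell=\kappa$. At $\ell=0$ it equals $\frac{1+B}2<\frac nB$. At $\ell=\kappa$ we use $\frac\kappa D=\frac{1-B}{1+B}$ and $\kappa+N=\frac{(n+B)(1+B)}{2B}$, and find the value
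\[
B+\frac{(n+B)(1-B)}{2B}=\frac nB-D<\frac nB .
\]

\emph{Step 3: Comparison.} We have $A\ge n/B$, and $\kappa_a\ge\kappa$ by \eqref{lambda1}. So \eqref{pstar} yields
\[
-(p^*)'+p^*(p^*+N)<\frac{2A(\kappa_a-p^*)}{e^{2u}-1}.
\]
By \eqref{ric}, the function $u\mapsto p_a(-u)$ satisfies the corresponding equality. The difference $y(u)=p_a(-u)-p^*(u)$ therefore obeys
\[
y'<\Big(p_a(-u)+p^*(u)+N+\frac{2A}{e^{2u}-1}\Big)\,y ,
\]
and the bracket is positive. If $y(u_0)\le0$ for some $u_0$, then $y$ is negative and decreasing on $(u_0,\infty)$. This contradicts $y(\infty)=0$. Hence $y>0$.
\end{proof}

In the second regime we show that $p_a-p_b$ changes sign at most once. A single-crossing property, for a difference of hypergeometric functions and other exponents, is also used in \cite{FM}.

\begin{lemma}[Comparison for $a<2$]\label{lem:cross}
Let $1<B<A<n$ and $\Phi(a)\ge\Phi(b)$, and put $q=p_a-p_b$. Then $AB>n$, and
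\begin{enumerate}
\item[(i)] $\int_w^0q>0$ for every finite $w<0$, and $\int_{-\infty}^0q\ge0$;
\item[(ii)] $q>0$ on $(0,\infty)$;
\item[(iii)] $q\le(a-b)/2$ on $(-\infty,0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\kappa_a,\kappa_b<0$, so $p_a$ and $p_b$ are strictly decreasing on $\R$ by Lemma \ref{lem:shape}. Subtracting the two equations \eqref{ric} and using $2k\kappa_\gamma=k^2-Nk+n$, we get
\begin{equation}\label{qeq}
q'+(p_a+p_b+N+2Am)\,q=(a-b)\,mS,\qquad S:=A+B-N-2p_b .
\end{equation}
The function $S$ is strictly increasing, and $S(0)=A-n/B$. With
\[
Z=g_a(e^w,1)\,g_b(e^w,1)\,z^{N/2}|1-z|^{-A},
\]
equation \eqref{qeq} becomes $(qZ)'=(a-b)mSZ$.

On $(-\infty,0)$, the function $qZ$ starts from $0$ at $-\infty$ and its derivative has the sign of $S$. So on this half-line $q$ is either positive throughout, or negative throughout, or first negative and then positive. By \eqref{pvalues}, $\int_{-\infty}^0q=\log(\Phi(a)/\Phi(b))\ge0$. This excludes the second alternative, and (i) follows in the other two. It also forces $S(0)>0$, that is, $AB>n$.

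On $(0,\infty)$ we now have $mS<0$, so $qZ$ is decreasing. It is positive for large $w$, because $q(+\infty)=a-b$. This proves (ii).

For $w<0$ we have $S<A$ and, by \eqref{kappa}, $p_a+p_b+N>\kappa_a+\kappa_b+N>0$. So \eqref{qeq} gives $q'<0$ at any $w<0$ where $q=(a-b)/2$. Since $q(-\infty)=0$, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $\mu$ be an admissible steady state and put $G_\gamma(r)=\int g_\gamma(r,s)\,d\hat\mu(s)$. By continuity, $G_a=G_b$ on $\supp\hat\mu\setminus\{0\}$. By \eqref{Hbounds}, the support lies in $[0,\rho]$. Let $r_1$ and $r_2$ be its minimum and its maximum. If $r_1=r_2$, then $\mu=\delta_R$. Assume that $r_1<r_2$.

\emph{Step 1: Balance at both edges.} We claim that
\begin{equation}\label{balance}
0<G_a(r_i)=G_b(r_i)<\infty,\qquad i=1,2 .
\end{equation}
Only the case $r_1=0$ needs an argument. There is no atom at the origin, so the support contains a sequence $s_j\downarrow0$. By \eqref{Hbounds}, $0=G_b(s_j)-G_a(s_j)\ge\frac12G_b(s_j)-C$. Fatou's lemma then gives $\int s^{b-2}d\hat\mu(s)<\infty$. Since $b\le2$, both $g_a(r,s)$ and $g_b(r,s)$ are at most $Cs^{b-2}$ for $r,s\le\rho$. The claim follows by dominated convergence.

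\emph{Step 2: Reduction to an inequality between averages.} For $s\in[r_1,r_2]$ with $s>0$, let $J_s=(\log\frac{r_1}s,\log\frac{r_2}s)$. This interval has length $h=\log(r_2/r_1)\in(0,\infty]$, and its closure contains $0$. By homogeneity,
\[
X_\gamma(s):=\frac{g_\gamma(r_2,s)}{g_\gamma(r_1,s)}=\exp\int_{J_s}p_\gamma .
\]
Define probability measures by $d\nu_\gamma(s)=g_\gamma(r_1,s)\,d\hat\mu(s)/G_\gamma(r_1)$. Both give positive mass to $\{s<r_2\}$, and $\int X_\gamma\,d\nu_\gamma=G_\gamma(r_2)/G_\gamma(r_1)$. We shall contradict \eqref{balance} by proving
\begin{equation}\label{key}
\int X_a\,d\nu_a>\int X_b\,d\nu_b .
\end{equation}

\emph{Step 3: Proof of \eqref{key}.} Since $B\le n\le AB$, one of the following three cases occurs.

\emph{Case 1: $1\le B\le n\le A$.} Lemma \ref{lem:shape} and $p_2\equiv0$ give $p_a\ge0\ge p_b$, so $X_a\ge1\ge X_b$. If $a>2$, then $p_a>0$ and $X_a>1$. If $a=2$, then $B<n$ and $p_b<0$ on $(0,\infty)$, so $X_b(s)<1$ for $s<r_2$. Either way \eqref{key} holds.

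\emph{Case 2: $B<1$.} Then $A>n$, so $p_a$ is positive and increasing on $\R$. The interval $J_s$ is a translate of $(-h,0)$ to the right if $h<\infty$, and contains $(-h,0)$ if $h=\infty$. With Lemma \ref{lem:rearr} we obtain, for every $s$,
\[
X_a(s)\ge\exp\int_{-h}^0p_a>X_b(s).
\]
The middle term does not depend on $s$, so \eqref{key} holds.

\emph{Case 3: $1<B<A<n$.} By Lemma \ref{lem:cross}(i) and (ii), $X_a(s)\ge X_b(s)$, with strict inequality for $s<r_2$. The function $X_a$ is increasing in $s$, because $p_a$ is negative and decreasing. The density $d\nu_a/d\nu_b$ is proportional to $g_a(r_1,s)/g_b(r_1,s)$. It is increasing too, since by Lemma \ref{lem:cross}(iii)
\[
s\frac{d}{ds}\log\frac{g_a(r_1,s)}{g_b(r_1,s)}=a-b-q\Big(\log\frac{r_1}s\Big)>0 ,
\]
where $q(-\infty)=0$ is used if $r_1=0$. Chebyshev's inequality for two increasing functions now gives
\[
\int X_a\,d\nu_a=\int X_a\frac{d\nu_a}{d\nu_b}\,d\nu_b\ge\int X_a\,d\nu_b>\int X_b\,d\nu_b .
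\]
This proves \eqref{key}, and with it the uniqueness.

\emph{Step 4: Proof of \eqref{sign}.} We have
\[
\log\frac{g_a(r,R)}{g_b(r,R)}=\int_0^{\log(r/R)}(p_a-p_b).
\]
So we need $p_a-p_b$ to have positive integral over $(w,0)$ for $-\infty\le w<0$, and over $(0,w)$ for $0<w<\infty$. In Case 2 this is the inequality $X_a>X_b$ proved above. In Case 3 it follows from Lemma \ref{lem:cross} and $\Phi(a)>\Phi(b)$. In Case 1 we have $p_a>p_b$ everywhere unless $(A,B)=(n,1)$, and that pair has $\Phi(a)=\Phi(b)=1$.
\end{proof}

\section{Global stability for radial solutions}\label{sec:5}

\begin{theorem}[Sharp global radial stability]\label{thm:main}
Let $N\ge2$ and let $W$ be given by \eqref{power}. The following are equivalent.
\begin{enumerate}
\item[(i)] Conditions {\bf (G1)}--{\bf (G3)} hold.
\item[(ii)] Every radial solution, in the sense of Definition {\rm\ref{def:sol}}, converges weakly to $\delta_R$ as $t\to\infty$.
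\item[(iii)] Every radial solution with a smooth, compactly supported initial density converges weakly to $\delta_R$ as $t\to\infty$.
\end{enumerate}
If they hold and $1\le\alpha<\infty$, then $d_\alpha(\mu_t,\delta_R)\to0$ whenever $\int|x|^\alpha d\mu_0<\infty$ or $a>2$.
\end{theorem}

We first describe the region of exponents more explicitly.

\begin{remark}\label{rem:region}
Let $a\ge2$. Cases {\rm 1} and {\rm 2} above do not use {\bf (G3)}. Together with \eqref{pvalues}, they show that {\bf (G1)} and {\bf (G2)} imply $\Phi(a)>\Phi(b)$, except at $(a,b)=(2,4-N)$, where equality holds. So for $a\ge2$ and $b<a$ the shell is globally attracting exactly when
\[
3-N+\frac{N-1}{a+N-3}\le b\le2 .
\]

Let $a<2$. By the duplication formula, $\Phi(\gamma)$ is a constant multiple of
\[
\frac{2^\gamma\,\Gamma(\frac{\gamma+N-1}2)}{(\gamma+N-2)\,\Gamma(\frac\gamma2+N-1)},
\]
which is strictly log-convex because $(\log\Gamma)''$ is decreasing. Thus {\bf (G3)} implies $\Phi(b)\le\Phi(a)<\Phi(2)=1$. By \eqref{pvalues} and Lemma {\rm\ref{lem:shape}} this forces $\kappa_b<0$, so $B>1$. Lemma {\rm\ref{lem:cross}} then gives $AB>n$. So for $a<2$ the shell is globally attracting exactly when $\Phi(a)\ge\Phi(b)$. In particular, {\bf (G3)} fails on the curve $AB=n$ for $a<2$, and hence slightly above it. The situation of Remark {\rm\ref{rem:correction}} thus occurs in every dimension $N\ge3$.
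\end{remark}

\begin{remark}
The two restrictions on the data cannot be dropped in general. An atom at the origin and a shell of suitable radius form another equilibrium. Without radial symmetry, discrete rings give equilibria arbitrarily close to the shell when $N=2$, as observed in \cite{DLM}.
\end{remark}

The energy of a radial solution may be infinite. We therefore apply LaSalle's invariance argument not to the solution itself but to its limits under time translation. For $b\le2$, call a solution \emph{confined} on a time interval if on that interval
\[
\low(\xi)\le\varphi(t,\xi)\le L,
\]
where $L$ is a constant and $\low$ is a positive function, of the form $c\,\xi^{1/(2-b)}$ if $b<2$.

Let $K(r,s)=W*\delta_s(re_1)$. This function is symmetric, and $\partial_1K=-\omega$. By homogeneity, $|K|+|\omega|\le CM^{\min(b-1,0)}$ for $M\le L$. So a confined solution satisfies
\begin{equation}\label{dom}
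(|K|+|\omega|)\big(\varphi(t,\xi),\varphi(t,\zeta)\big)\le C\max(\xi,\zeta)^{-\theta},
\end{equation}
where $\theta=0$ if $b\ge1$ and $\theta=\frac{1-b}{2-b}<1$ if $b<1$.

\begin{lemma}[Solutions defined for all times]\label{lem:liouville}
Assume {\bf (G1)}--{\bf (G3)}. A radial solution that is defined and confined on all of $\R$ satisfies $\varphi\equiv R$.
\end{lemma}

\begin{proof}
By \eqref{dom}, both $\partial_t\varphi$ and the energy
\[
E(t)=\frac12\int_0^1\!\!\int_0^1K(\varphi(t,\xi),\varphi(t,\zeta))\,d\xi\,d\zeta
\]
are bounded. The chain rule and Fubini's theorem, justified by \eqref{dom}, give
\begin{equation}\label{diss}
E(t_1)-E(t_2)=\int_{t_1}^{t_2}\!\!\int_0^1(\partial_t\varphi)^2\,d\xi\,dt .
\end{equation}
Suppose first that $E$ is constant. Then $\mu_t$ is a steady state for almost every $t$. Theorem \ref{thm:unique}, monotonicity in $\xi$ and continuity in $t$ give $\varphi\equiv R$.

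In general, $E$ is nonincreasing and has finite limits $E(\pm\infty)$. By Lemma \ref{lem:compact} in the Appendix, some sequence of translates $\varphi(t_j+\cdot,\cdot)$ with $t_j\to+\infty$ converges pointwise to a confined solution on $\R$. By \eqref{dom} and dominated convergence, this limit has constant energy $E(+\infty)$. It therefore equals $R$, and $E(+\infty)=\frac12K(R,R)$. The same argument gives $E(-\infty)=\frac12K(R,R)$. Hence $E$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (ii) implies (iii). Theorem \ref{thm:nec} and Lemma \ref{lem:exist} show that (iii) implies (i).

Assume (i) and let $t_j\to\infty$. By Lemma \ref{lem:bounds}, $\low(\xi)\le\varphi(t,\xi)\le\max(\varphi_0(\xi),\rho)$ for $t\ge1$. By Lemma \ref{lem:compact}, a subsequence of $\varphi(t_j+\cdot,\cdot)$ converges pointwise to a radial solution on $\R$. Each trajectory eventually lies below $\rho$, so the limit lies between $\low$ and $\rho$. By Lemma \ref{lem:liouville} it equals $R$. The sequence $t_j$ was arbitrary, so
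\[
\lim_{t\to\infty}\varphi(t,\xi)=R\qquad\text{for every }\xi\in(0,1).
\]
This proves (ii). Convergence in $d_\alpha$ follows from Lemma \ref{lem:bounds}(i) and dominated convergence.
\end{proof}

\section{Rates of convergence}\label{sec:6}

\begin{theorem}[Uniform exponential rate and critical algebraic rate]\label{thm:rates}
Assume {\bf (G1)}, {\bf (G2)} and $\Phi(a)>\Phi(b)$; the last condition is automatic if $a>2$. Let $\mu_t$ be a radial solution.
\begin{enumerate}
\item[(i)] Let $b<2$ and $AB>n$. If $a>2$, there are $C,\lambda>0$, depending only on $N,a,b$, such that
\[
d_2(\mu_t,\delta_R)\le Ce^{-\lambda t}\qquad\text{for all }t\ge1 .
\]
If $a\le2$, the same holds for data supported in $\{|x|\le L\}$, with constants that also depend on $L$.
\item[(ii)] If $\supp\mu_0$ is a compact subset of $\R^N\setminus\{0\}$, then $d_\infty(\mu_t,\delta_R)\to0$. The convergence is exponential if $AB>n$.
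\item[(iii)] Let $a>2$ and $AB=n$. If $\mu_0$ is as in {\rm (ii)} and is not a single shell, there are $c,C>0$, depending on $\mu_0$, such that
\[
c\,t^{-\frac{a+N-3}{N-1}}\le d_\infty(\mu_t,\delta_R)\le C\,t^{-\frac{a+N-3}{N-1}}\qquad\text{for all }t\ge1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In every case Lemma \ref{lem:bounds} shows that the solution is confined on $[1,\infty)$, and we may take $L\ge2R$. In (i), $\low$ and $L$ are the same for all the solutions considered.

\emph{Step 1: The mass away from the shell.} By Theorem \ref{thm:main}, $d_1(\mu_t,\delta_R)\to0$. In (i) this is uniform over the solutions considered. Indeed, let $\varphi^j$ be such solutions and let $t_j\to\infty$. Lemmas \ref{lem:compact} and \ref{lem:liouville} show that a subsequence of $\varphi^j(t_j,\cdot)$ tends to $R$ pointwise, hence in $L^1$.

Fix $\eta\in(0,R)$ and let $I=[R-\eta,R+\eta]$. The function $H$ is bounded below on $(0,L]^2$, is continuous away from $(0,0)$, and satisfies \eqref{sign}. So there are $c_1>0$ and $T\ge1$ such that, for $t\ge T$,
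\begin{equation}\label{barrier}
\hat v(t,r)\ge c_1r\ \text{ on }(0,R-\eta],\qquad \hat v(t,r)\le-c_1r\ \text{ on }[R+\eta,L].
\end{equation}
In (i), $c_1$ and $T$ do not depend on the solution. By \eqref{barrier}, $\varphi(t,\xi)\in I$ as soon as $c_1(t-T)\ge|\log(\varphi(T,\xi)/R)|$. In (i) we have $c\,\xi^{1/(2-b)}\le\varphi(T,\xi)\le L$, and therefore
\begin{equation}\label{outside}
\hat\mu_t(I^c)\le Ce^{-(2-b)c_1t}.
\end{equation}
In (ii) we have $\inf_\xi\varphi(T,\xi)>0$ by Lemma \ref{lem:bounds}(ii), so $\supp\hat\mu_t\subset I$ for large $t$. Since $\eta$ is arbitrary, $d_\infty(\mu_t,\delta_R)\to0$.

\emph{Step 2: Exponential decay.} Let $AB>n$, so that $\lambda_0=\min(\lambda_1,\lambda_2)>0$. Write
\[
\omega(r,s)=-\lambda_1(r-R)-(\lambda_2-\lambda_1)(s-R)+e(r,s),
\]
and fix $\eta$ so small that $|e(r,s)|\le\frac{\lambda_0}4(|r-R|+|s-R|)$ on $I\times I$. Let $Q(t)=\int_0^1(\varphi-R)^2d\xi$. Then
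\[
\frac12Q'=-\lambda_1Q-(\lambda_2-\lambda_1)\Big(\int_0^1(\varphi-R)\,d\xi\Big)^2+\iint(r-R)\,e(r,s)\,d\hat\mu_t(r)\,d\hat\mu_t(s).
\]
The sum of the first two terms is at most $-\lambda_0Q$. The set $I\times I$ contributes at most $\frac{\lambda_0}2Q$ to the last term. Its complement contributes at most $C\hat\mu_t(I^c)$, because $\int|e(r,s)|\,d\hat\mu_t(s)$ is bounded by \eqref{dom} and $e$ is bounded on $I\times(0,L]$. Thus
\[
Q'\le-\lambda_0Q+C\hat\mu_t(I^c).
\]
With \eqref{outside}, this proves (i).

In (ii), it shows that $Q$ decays exponentially. The edges $r_1(t)=\varphi(t,0+)$ and $r_2(t)=\varphi(t,1-)$ solve $r_i'=\hat v(t,r_i)$, as one sees by letting $\xi\to0$ and $\xi\to1$ in the integral form of \eqref{ode}. So for almost all large $t$,
\[
\frac d{dt}|r_i-R|\le-\frac{\lambda_1}2|r_i-R|+C\sqrt Q .
\]
Since $d_\infty(\mu_t,\delta_R)=\max_i|r_i-R|$, this completes the proof of (ii).

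\emph{Step 3: The critical curve.} In (iii) we have $B<1<A$ and $\kappa_a=\kappa_b=:\kappa>0$. The velocity is locally Lipschitz in $r>0$, so $r_1(t)<r_2(t)$ for all $t$. Both edges tend to $R$. Put
\[
h=\log(r_2/r_1),\qquad Y=r_1^{-\kappa}-r_2^{-\kappa}.
\]
We write $\asymp$ for two-sided bounds by positive constants, valid for large $t$. Then $Y\asymp h\asymp r_2-r_1$, and
\[
Y'=\kappa\int\big(r_2^{-\kappa}H(r_2,s)-r_1^{-\kappa}H(r_1,s)\big)\,d\hat\mu_t(s).
\]
With $J_s=(\log\frac{r_1}s,\log\frac{r_2}s)$ as before,
\[
r_2^{-\kappa}g_\gamma(r_2,s)-r_1^{-\kappa}g_\gamma(r_1,s)=r_1^{-\kappa}g_\gamma(r_1,s)\Big(\exp\int_{J_s}(p_\gamma-\kappa)-1\Big).
\]
The interval $J_s$ has length $h$ and its closure contains $0$. By Lemma \ref{lem:shape}(iii), the last expression is $O(h^2)$ for $\gamma=a$, and lies between $-Ch^{1+B}$ and $-ch^{1+B}$ for $\gamma=b$, uniformly in $s\in[r_1,r_2]$. Hence $-Y'\asymp Y^{1+B}$, and
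\[
r_2-r_1\asymp t^{-1/B}=t^{-A/n}.
\]
This gives the lower bound. For the upper bound, \eqref{lambda2} gives
\[
r_1'=\omega(r_1,r_1)+O(r_2-r_1)=-(\lambda_2+o(1))(r_1-R)+O(t^{-1/B}).
\]
So $|r_1-R|=O(t^{-1/B})$ by Gronwall's lemma, and the same bound follows for $|r_2-R|$.
\end{proof}

\section{Appendix}

The two lemmas below hold for all exponents in \eqref{power}. They use only Section \ref{sec:2}.

\begin{lemma}[Compactness]\label{lem:compact}
Let $\varphi^j$ be radial solutions on a compact interval $J$ with $0<\low(\xi)\le\varphi^j(t,\xi)\le\overline\varphi(\xi)<\infty$, where $\overline\varphi^{\,(a-2)_+}$ is integrable. Then a subsequence converges at every point of $J\times(0,1)$ to a radial solution. The same holds on an unbounded interval, if on each compact subinterval the hypothesis is satisfied for all large $j$.
\end{lemma}

\begin{proof}
By \eqref{gM},
\[
|\omega(\varphi^j(t,\xi),\varphi^j(t,\zeta))|\le C(\xi)\big(1+\overline\varphi(\zeta)^{(a-2)_+}\big).
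\]
So for each $\xi$ the functions $\varphi^j(\cdot,\xi)$ are uniformly Lipschitz. Helly's selection theorem and a diagonal argument give a subsequence that converges for all rational $t$ and all $\xi$. By the Lipschitz bound it converges for all $t$. Dominated convergence lets us pass to the limit in the integral form of \eqref{ode}, and shows that the right side of \eqref{ode} is continuous in $t$ for the limit. The last statement follows by another diagonal argument.
\end{proof}

\begin{lemma}[Existence]\label{lem:exist}
Every admissible measure $\mu_0$ is the initial datum of a radial solution on $[0,\infty)$. The solution is unique if $\supp\mu_0$ is a compact subset of $\R^N\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\varphi_0$ be the inverse distribution function of $\hat\mu_0$. Suppose first that $\varphi_0$ lies between two positive constants. Since $\omega\in C^1((0,\infty)^2)$, \eqref{ode} is a locally Lipschitz differential equation on the open set $\{\inf\varphi>0\}$ of the Banach space of bounded Borel functions on $(0,1)$. Its local solution is nondecreasing in $\xi$, because trajectories of $\hat v$ do not cross. Lemma \ref{lem:bounds}(i) and (ii) apply on the interval of existence and show that the solution is global. The same bounds and Gronwall's lemma give uniqueness.

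In general, let $\varphi^j$ be the solution with datum $\min(\max(\varphi_0,1/j),j)$. By Lemma \ref{lem:bounds},
\[
e^{-\Lambda t}\min(\varphi_0(\xi),1)\le\varphi^j(t,\xi)\le\max(\varphi_0(\xi),\rho),
\]
with $\Lambda$ independent of $j$. Lemma \ref{lem:compact} provides a limit, which is a radial solution with datum $\varphi_0$.
\end{proof}

\end{document}
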